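\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent{\bf(\thetheorem)}\ }

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tH}{\widehat H}

\title{Quasi-$F$-regularity of modular quotient singularities
and the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

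\begin{document}
\maketitle

\begin{abstract}
Extending to Witt vectors Hashimoto's comparison of the Frobenius maps of a
ring of invariants with its regular cover, we characterize the quasi-Gorenstein
quotient singularities which are quasi-$F$-regular.
As a consequence, in every positive characteristic there is a
quasi-$F$-regular ring which is not Cohen--Macaulay.
This answers a question listed by Kawakami, Takagi and Yoshikawa.
In characteristics $2$, $3$ and $5$ there are such rings of dimension four.
We also prove that a $\QQ$-Gorenstein quasi-$F$-regular ring of dimension
three is Cohen--Macaulay.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and $B$ the
local ring of a smooth $k$-variety at a closed point.
Let a finite group $G$ act on $B$, freely in codimension one, and put $A=B^G$.
When $p$ is prime to $|G|$, the ring $A$ is strongly $F$-regular and hence
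Cohen--Macaulay.
When $p$ divides $|G|$, it is never strongly $F$-regular, and its depth is
often small \cite{ES,Fogarty}.

Building on Yobuko's quasi-$F$-splitting \cite{Yobuko}, Tanaka, Witaszek and
Yobuko \cite{TWY} weakened strong $F$-regularity by letting the Frobenius map
act on Witt vectors of a finite length $n$.
The resulting rings are called $n$-quasi-$F$-regular.
They include the two-dimensional klt singularities of every positive
characteristic \cite{TWY}, and the $\QQ$-Gorenstein ones are klt
\cite{KTTWYY}.
Whether they are Cohen--Macaulay is one of the open problems in the survey of
Kawakami, Takagi and Yoshikawa \cite[section~7]{KTY}.

We show that the answer is negative for every $p$.
If $d\geq 4$ is an even multiple of $p-1$ (that is, $d$ is even and divisible
by $p-1$), then there is a $2$-quasi-$F$-regular, $F$-pure, quasi-Gorenstein
isolated singularity of dimension $d$ and depth $2$.
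There are also factorial examples.
See Theorem~\ref{example.thm}.
For $p\leq 5$ we may take $d=4$.
This is the least possible dimension of a $\QQ$-Gorenstein example, since
$\QQ$-Gorenstein quasi-$F$-regular rings of dimension three are
Cohen--Macaulay (Theorem~\ref{three.thm}).
For threefolds over a perfect field with $p>5$, the last statement also
follows from the Cohen--Macaulayness of klt singularities \cite{ABL}.
For $p=2$ even terminal threefolds can fail to be Cohen--Macaulay
\cite{Totaro}.

The method comes from Hashimoto \cite{Hashimoto}.
For a linear action, the Frobenius direct images of $\omega_A$ consist
asymptotically of copies of $B$ \cite{HS}.
Hashimoto deduced that the positivity of the dual $F$-signature, which involves
all powers of the Frobenius map, can be tested on the single module $B$, where
it becomes the vanishing of a cohomology group of $G$.
With a permutation group, he then obtained a ring which passes this test and is
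not Cohen--Macaulay.
We follow the same plan with the ring of Witt vectors $W_nB$ in place of $B$.
(Finite covers are compared with the Frobenius map on Witt vectors also in
\cite{TWY,KTTWYY}.)
The outcome is a criterion in terms of Tate cohomology,
Theorem~\ref{main.thm}.
The new feature is that $|G|$ is nonzero in $W_n(k)$ for large $n$, so that
averaging over $G$ retains some information.
The rings in our examples are classical, and their depth is known
\cite{ES,Fogarty}; quotients of tori of this kind were used by Totaro
\cite{Totaro}.
What is new is their quasi-$F$-regularity.

The criterion also decides the question for two classes of linear actions.
If a Sylow $p$-subgroup permutes a basis, then $A$ is $n$-quasi-$F$-regular
exactly when these permutations are even and $p^n$ does not divide $|G|$
(Theorem~\ref{perm.thm}).
If $p^2$ does not divide $|G|$, there are no other quasi-$F$-regular cases
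(Corollary~\ref{sylow.cor}).
We do not know whether the restriction on $|G|$ is needed here.
We also leave open the non-$\QQ$-Gorenstein rings of dimension three, and the
least dimension of an example for $p\geq 7$.

Section~\ref{witt.sec} recalls the definitions and proves a lemma on twisting
by divisors, which is applied to dimension three in section~\ref{three.sec}.
The criterion is proved in section~\ref{main.sec}.
Linear actions are treated in section~\ref{linear.sec}, and
section~\ref{example.sec} contains the examples.

\section{Witt vectors and quasi-$F$-regularity}\label{witt.sec}

\para
Let $(R,\fm)$ be an $F$-finite Noetherian normal local domain of characteristic
$p$ and dimension $d\geq 2$, with a canonical divisor $K$.
The ring $W_nR$ of Witt vectors of length $n$ is Noetherian and local, with the
same spectrum as $R$.
We write $H^i(?)$ for local cohomology supported at the closed point.
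The functor $H^d$ is right exact.

We denote by $[a]$ the Teichm\"uller representative of $a$, by $F$ the ring
endomorphism which raises each component to the $p$th power, by $V$ the
Verschiebung, and by $\rho$ the projection to the first component.
We have $FV=VF$ and $[a]V(x)=V([a^p]x)$.

\para
For a Weil divisor $D$, let $R(D)$ be the corresponding divisorial fractional
ideal, and let
\[
W_n(D):=\{(f_0,\ldots,f_{n-1})\mid f_i\in R(p^iD)\}.
\]
This is a finite $W_nR$-module, and there is an exact sequence
\begin{equation}\label{V.eq}
0\rightarrow F_*W_{n-1}(pD)\xrightarrow{V}W_n(D)\xrightarrow{\rho}R(D)
\rightarrow 0.
\end{equation}
In particular, $W_n(D)$ satisfies Serre's condition $(S_2)$.
On the regular locus $U$ of $\Spec R$ it is invertible, and locally generated
by a Teichm\"uller representative.
For $c\in R$ there is a $W_nR$-linear map
$[c]F^e:W_n(D)\rightarrow F^e_*W_n(p^eD)$.

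\para\label{def.par}
The ring $R$ is {\em $n$-quasi-$F$-regular} if for each nonzero $c\in R$ there
is some $e\geq 1$ such that
\begin{equation}\label{def.eq}
\Ker([c]F^e)\subset\Ker\rho\quad\text{in }H^d(W_n(K)).
\end{equation}
It is {\em quasi-$F$-regular} if this holds for some $n$; see
\cite{TWY,KTTWYY}.
By right exactness, (\ref{def.eq}) says that $H^d(R(K))\rightarrow H^d(Q)$ is
injective, where $Q$ is the pushout of $\rho$ and $[c]F^e$.
If $R$ is quasi-Gorenstein, we take $K=0$.

One may also require (\ref{def.eq}) for all large $e$, or perturb by a small
multiple of a divisor.
The latter amounts to requiring (\ref{def.eq}) with $F^j[c]F^e$ in place of
$[c]F^e$, for all $j\geq0$.
Theorem~\ref{three.thm} uses only the weakest form, stated above.
For quotient singularities all these forms agree, by Lemma~\ref{test.lem}.

\para
Assume that $R$ is complete, and fix $n$.
Let $\Omega$ be the canonical module of $W_nR$, and put
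$M^\dagger:=\Hom_{W_nR}(M,\Omega)$ for a finite module $M$.
By local duality, $M^\dagger$ is the Matlis dual of $H^d(M)$.
The module $\Omega$ satisfies $(S_2)$, and it is dualizing on $U$, where $W_nR$
is Cohen--Macaulay \cite{Aoyama}.
So $\depth M^\dagger\geq2$, and $M^{\dagger\dagger}=M$ for $M=R(D)$ and
$M=W_n(D)$, as one checks on $U$.
We have $R(K-D)^\dagger=R(D)$.
Let
\[
i_D:R(D)\rightarrow W_n(K-D)^\dagger
\]
be the dual of $\rho:W_n(K-D)\rightarrow R(K-D)$.

\begin{lemma}\label{twist.lem}
Let $R$ be complete, and assume that {\rm(\ref{def.eq})} holds for $c$ and $e$.
Then the following hold for every Weil divisor $D$.
\begin{enumerate}
\item[\bf 1] The map $i_D\rho:W_n(D)\rightarrow W_n(K-D)^\dagger$ factors
through $[c]F^e$.
\item[\bf 2] $\Ker([c]F^e)\subset\Ker\rho$ in $H^d(W_n(D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}.
The element $i_K\rho$ of $W_n(K)^\dagger$ corresponds to a map from
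$H^d(W_n(K))$ to the injective hull of the residue field.
This map kills $\Ker\rho$, and hence $\Ker([c]F^e)$.
By injectivity it extends along $[c]F^e$.
Thus $i_K\rho=\alpha\circ[c]F^e$ for some
$\alpha:F^e_*W_n(p^eK)\rightarrow\Omega$.

Apply $\Hom_{W_nR}(W_n(K-D),?)$ to this equality.
On $U$, this functor is the tensor product with the invertible module
$W_n(D-K)$.
All the modules involved satisfy $(S_2)$.
So $W_n(K)$, $R(K)$ and $F^e_*W_n(p^eK)$ are replaced by $W_n(D)$, $R(D)$ and
$F^e_*W_n(p^eD)$, and the maps $\rho$, $[c]F^e$ and $i_K$ by $\rho$, $[c]F^e$
and $i_D$.

{\bf 2}.
The dual $i_D^\dagger=\rho$ is surjective, so $H^d(i_D)$ is injective.
Now use {\bf 1}.
\end{proof}

\section{Quasi-$F$-regular rings of dimension three}\label{three.sec}

\para\label{three.par}
In this section, $R$ is $n$-quasi-$F$-regular and $\QQ$-Gorenstein, and $d=3$.
The letter $D$ denotes an integral multiple of $K$.
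The module $R(D)$ is Cohen--Macaulay on the punctured spectrum, so $H^2(R(D))$
has finite length.
Only finitely many modules $R(D)$ occur up to isomorphism.
Hence we can fix a nonzero $c\in\fm$ which kills all the $H^2(R(D))$.

We shall use (\ref{def.eq}) only for the powers of $c$.
Completion changes neither these conditions nor the depth, so we may assume
that $R$ is complete.

\begin{lemma}\label{bockstein.lem}
For any $m\geq1$ and any $D$, the map
$\rho:H^2(W_m(D))\rightarrow H^2(R(D))$ is surjective.
\end{lemma}

\begin{proof}
Let $\delta_m:H^2(R(D))\rightarrow H^3(W_m(pD))$ be the connecting map of
(\ref{V.eq}) in length $m+1$.
We prove that $\delta_m=0$.
The image of $\delta_m$ is the kernel of $V$.
It is killed by $[c]^p$, because $\delta_m(cx)=[c]^p\delta_m(x)$.
Put
\[
T_m(D):=\{\beta\in H^3(W_m(D))\mid
\text{for some $s$, $[c]^sF^e\beta=0$ for all $e\geq 0$}\}.
\]

If $V\beta\in T_{m+1}(D)$, then $\beta\in T_m(pD)$.
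Indeed, $V([c]^{ps}F^e\beta)=[c]^sF^eV\beta=0$, so that
$[c]^{ps+p}F^e\beta=0$ for all $e$.
In particular, the image of $\delta_m$ lies in $T_m(pD)$.

Let $m\geq n$ and $\beta\in T_m(D)$.
Truncating $\beta$ to length $n$ and applying Lemma~\ref{twist.lem}, {\bf 2} to
$c^s$, we get $\rho\beta=0$.
So $\beta=V\beta'$, and $\beta'\in T_{m-1}(pD)$ by the previous paragraph.
Repeating this, we see that every element of $T_{m+n-1}(D)$ is in the image of
$V^m$, for any $m\geq1$.
Its truncation to length $m$ is therefore zero.
Since $\delta_m$ is the truncation of $\delta_{m+n-1}$, we get $\delta_m=0$.
\end{proof}

\begin{theorem}\label{three.thm}
A $\QQ$-Gorenstein quasi-$F$-regular local ring of dimension at most three is
Cohen--Macaulay.
\end{theorem}

\begin{proof}
As the ring is normal, we may assume that we are in the situation of
(\ref{three.par}), and it suffices to prove that $H^2(R)=0$.
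By Lemma~\ref{bockstein.lem} for $D=K$, the sequence
\[
0\rightarrow H^3(F_*W_{n-1}(pK))\rightarrow H^3(W_n(K))\rightarrow
H^3(R(K))\rightarrow 0
\]
is exact.
Its Matlis dual is an exact sequence
\[
0\rightarrow R\xrightarrow{i_0}W_n(K)^\dagger\rightarrow
(F_*W_{n-1}(pK))^\dagger\rightarrow 0.
\]
The last module has depth at least two, so $H^2(i_0)$ is injective.
By Lemma~\ref{bockstein.lem} for $D=0$, the map
$\rho:H^2(W_nR)\rightarrow H^2(R)$ is surjective.

On the other hand, $H^2(W_nR)$ has finite length, and is killed by $[c^s]$ for
some $s$.
Hence $[c^s]F^e$ is zero on it for every $e$.
By Lemma~\ref{twist.lem}, {\bf 1}, the composite $H^2(i_0)\circ\rho$ is zero.
It follows that $H^2(R)=0$.
\end{proof}

\section{Quasi-$F$-regularity of the ring of invariants}\label{main.sec}

\para\label{setting.par}
Let a finite group $G$ act faithfully on a smooth affine $k$-variety of
dimension $d\geq2$, fixing a closed point.
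Let $B$ be the local ring at this point, and $A=B^G$.
We make the following assumptions, which pass to subgroups of $G$.
\begin{enumerate}
\item[\bf a] $A\rightarrow B$ is \'etale in codimension one.
\item[\bf b] $\omega_B=\Omega^d_{B/k}$ has a $G$-invariant generator $\eta$.
\end{enumerate}
We have $W_nA=(W_nB)^G$.
Put $H_n:=H^d(W_nB)$, and let
\[
\iota:H^d(W_nA)\rightarrow H_n
\]
be the natural map.
As $B$ is Cohen--Macaulay, $H^i(W_nB)=0$ for $i<d$.
So $V:H_{n-1}\rightarrow H_n$ is injective with cokernel $H_1$.

For a $G$-module $M$, let $N_G$ be the operator $\sum_{g\in G}g$, and $M_G$ the
module of coinvariants.
The Tate cohomology group $\tH^{-1}(G,M)$ is the kernel of
$N_G:M_G\rightarrow M$.
We write $\Tr$ for $N_G$ viewed as a map $W_nB\rightarrow W_nA$.

\para\label{trivial.par}
If $G$ acts freely on the spectrum of a $k$-algebra $C$, then some $b\in C$ has
trace one.
Then $\Tr[b]$ is an invariant unit of $W_nC$, so $W_nC$ also has an element of
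trace one.
Consequently, any $W_nC$-module with a compatible action of $G$ has zero Tate
cohomology.

\begin{lemma}\label{trace.lem}
The map $\Tr$ induces an isomorphism $(H_n)_G\cong H^d(W_nA)$, which commutes
with $\rho$ and identifies $\tH^{-1}(G,H_n)$ with $\Ker\iota$.
\end{lemma}

\begin{proof}
The kernel and the cokernel of $\Tr:(W_nB)_G\rightarrow W_nA$ are Tate
cohomology groups of $W_nB$.
By {\bf a} and (\ref{trivial.par}), they vanish at the primes of height at most
one.
So $H^d(\Tr)$ is an isomorphism.
Being right exact, $H^d$ commutes with coinvariants.
Finally, $\iota\circ\Tr=N_G$.
\end{proof}

\para\label{lambda.par}
Let $\Res:H^d(\omega_B)\rightarrow k$ be the residue map, and put
$\lambda(\xi):=\Res(\xi\eta)$ for $\xi\in H_1$.
The linear form $\lambda$ is $G$-invariant.
By local duality, $b\mapsto\lambda(b\,?)$ is a $G$-isomorphism
$\hat B\cong\Hom_k(H_1,k)$.
Taking invariants, we get $\hat A\cong\Hom_k(H^d(A),k)$.
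Thus $A$ is quasi-Gorenstein, and the image of $\xi\in H_1$ in $(H_1)_G$ is zero
if and only if $\lambda(a\xi)=0$ for all $a\in A$.

The next lemma replaces all the Frobenius maps by the single map $\iota$.

\begin{lemma}\label{test.lem}
Let $n\geq1$.
\begin{enumerate}
\item[\bf 1] There is a nonzero $c\in A$ such that $[c]F^e(\Ker\iota)=0$ for
all $e\geq0$.
\item[\bf 2] Let $c\in A$ be nonzero.
For all large $e$ and all $j\geq0$, the kernel of $F^j[c]F^e$ on $H^d(W_nA)$ is
contained in $\Ker\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}.
Apply (\ref{trivial.par}) to the fraction field of $B$ and clear denominators.
We find $b\in W_nB$ and a nonzero $c\in A$ with $\Tr b=[c]$.
Then $[c]\alpha=\Tr(b\,\iota(\alpha))=0$ for $\alpha\in\Ker\iota$.
Since $\Ker\iota$ is stable under $F$, the assertion follows.

{\bf 2}.
It suffices to show that $F$ and $[c]F^e$ are injective on $H_n$.
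Filter $H_n$ by the images of the powers of $V$.
Each successive quotient is $H_1$, and the two maps induce $F$ and $c^{p^i}F^e$
on the $i$th one, where $0\leq i<n$.
As $B$ is regular, these are injective for large $e$.
\end{proof}

\begin{theorem}\label{main.thm}
Let $P$ be a Sylow $p$-subgroup of $G$, and $n\geq1$.
The following conditions are equivalent.
\begin{enumerate}
\item[\bf 1] $A$ is $n$-quasi-$F$-regular.
\item[\bf 2] The map $\rho:\tH^{-1}(G,H_n)\rightarrow\tH^{-1}(G,H_1)$ is zero.
\item[\bf 3] If $\xi\in H_n$ and $N_G\xi=0$, then $\lambda(\rho\xi)=0$.
\item[\bf 4] $B^{G'}$ is $n$-quasi-$F$-regular for every subgroup $G'$ of $G$.
\item[\bf 5] $B^P$ is $n$-quasi-$F$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1$\Leftrightarrow$2}.
By Lemma~\ref{test.lem}, {\bf 1} holds if and only if $\rho(\Ker\iota)=0$.
This is {\bf 2}, by Lemma~\ref{trace.lem}.

{\bf 2$\Leftrightarrow$3}.
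The kernel of $N_G$ on $H_n$ is stable under $[a]$ for $a\in A$, and
$\rho([a]\xi)=a\rho\xi$.
So the equivalence follows from (\ref{lambda.par}).

{\bf 3$\Rightarrow$4}.
If $N_{G'}\xi=0$, then $N_G\xi=0$.
Hence {\bf 3} holds for $G'$.

{\bf 4$\Rightarrow$5} is trivial.

{\bf 5$\Rightarrow$3}.
Write $G=\coprod_iPg_i$, and assume that $N_G\xi=0$.
Then $\xi'=\sum_ig_i\xi$ is killed by $N_P$.
By {\bf 3} for $P$, we have $0=\lambda(\rho\xi')=[G:P]\lambda(\rho\xi)$.
\end{proof}

\para
Let $\tilde B$ be a localization of a smooth $W_n(k)$-algebra such that
$\tilde B/p\tilde B=B$.
There is a residue map
$\Res:H^d(\Omega^d_{\tilde B/W_n(k)})\rightarrow W_n(k)$.
In local coordinates $t_1,\ldots,t_d$, it takes the coefficient of
$(t_1\cdots t_d)^{-1}dt_1\wedge\cdots\wedge dt_d$, and it is independent of the
coordinates \cite[III, section~9]{Hartshorne}.

\begin{lemma}\label{lift.lem}
Assume that the action of $G$ lifts to $\tilde B$.
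Assume that there is a $G$-invariant form
$\Theta\in\Omega^d_{\tilde B/W_n(k)}$ whose reduction $\bar\Theta$ modulo $p$
satisfies
\begin{equation}\label{cartier.eq}
\Res(F^{n-1}(\xi)\bar\Theta)=\lambda(\xi)^{p^{n-1}}\qquad(\xi\in H_1).
\end{equation}
If $p^n$ does not divide $|G|$, then $A$ is $n$-quasi-$F$-regular.
\end{lemma}

\begin{proof}
We use the classical ghost map
\[
w:W_nB\rightarrow\tilde B,\qquad
w(b_0,\ldots,b_{n-1})=\sum_{i=0}^{n-1}p^i\,\tilde b_i^{\,p^{n-1-i}},
\]
where $\tilde b_i$ is any lift of $b_i$.
It does not depend on the lifts, because $p^n=0$ in $\tilde B$.
So it is a $G$-equivariant ring homomorphism.
It induces a $G$-equivariant map $w:H_n\rightarrow H^d(\tilde B)$, whose
reduction modulo $p$ is $F^{n-1}\rho$.

The map $\varphi:H_n\rightarrow W_n(k)$ given by
$\varphi(\xi)=\Res(w(\xi)\Theta)$ is additive and $G$-invariant.
If $N_G\xi=0$, then $|G|\varphi(\xi)=0$.
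As $|G|\neq0$ in $W_n(k)$, the element $\varphi(\xi)$ is not a unit.
Its reduction modulo $p$ is $\lambda(\rho\xi)^{p^{n-1}}$ by (\ref{cartier.eq}),
so $\lambda(\rho\xi)=0$.
Thus Theorem~\ref{main.thm}, {\bf 3} holds.
\end{proof}

\section{Linear actions}\label{linear.sec}

\para
Let $E$ be a $k$-vector space of dimension $d\geq2$, and $G$ a finite subgroup
of $\SL(E)$ containing no pseudo-reflection.
Let $S=\Sym E$, let $B$ be its localization at the irrelevant ideal, and let
$A=B^G$.
The assumptions of (\ref{setting.par}) hold with
$\eta=dx_1\wedge\cdots\wedge dx_d$, for any basis $x_1,\ldots,x_d$ of $E$.

\begin{theorem}\label{perm.thm}
Assume that a Sylow $p$-subgroup $P$ of $G$ permutes a basis $x_1,\ldots,x_d$
of $E$.
Then $A$ is $n$-quasi-$F$-regular if and only if $P$ consists of even
permutations and $p^n$ does not divide $|G|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main.thm}, we may assume that $G=P$.

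Assume the two conditions.
Let $\tilde B$ be the localization of $W_n(k)[x_1,\ldots,x_d]$ at
$(p,x_1,\ldots,x_d)$.
Put $q=p^{n-1}$ and
\[
\Theta=(x_1\cdots x_d)^{q-1}dx_1\wedge\cdots\wedge dx_d.
\]
This form is invariant under even permutations.
The module $H_1$ has a basis of monomials with negative exponents.
The coefficient of $(x_1\cdots x_d)^{-q}$ in $F^{n-1}\xi$ is the $q$th power of
the coefficient of $(x_1\cdots x_d)^{-1}$ in $\xi$.
This is (\ref{cartier.eq}), and Lemma~\ref{lift.lem} applies.

For the converse, let $\xi\in H_n$ be the \v Cech class of
$([x_1]\cdots[x_d])^{-1}$.
We have $\lambda(\rho\xi)=1$ and $g\xi=\sgn(g)\xi$ for $g\in G$.
If $G$ contains an odd permutation, then $N_G\xi=0$.
Otherwise $N_G\xi=|G|\xi$, which is zero if $p^n$ divides $|G|$.
In both cases Theorem~\ref{main.thm}, {\bf 3} fails.
\end{proof}

The permutations in $P$ are automatically even if $p$ is odd.

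\begin{example}
Let the symmetric group $S_m$ act on $(k^m)^{\oplus r}$, where $r\geq2$ is
even.
It acts by even permutations of a basis.
So the $m$th symmetric power of $\mathbb A^r$ is quasi-$F$-regular at the origin
in every characteristic, and the least $n$ is $1+v_p(m!)$.
\end{example}

\para\label{cyclic.par}
From here until the end of the proof of Theorem~\ref{cyclic.thm}, let
$G=\langle\sigma\rangle$ have order $p$.
Write $E=J_{m_1}\oplus\cdots\oplus J_{m_s}$, where $J_m$ is the Jordan block of
size $m$, with $1\leq m\leq p$.
Put $h=d-s$.
The $i$th block has a basis $x_{i,1},\ldots,x_{i,m_i}$ with
$(\sigma-1)x_{i,l}=x_{i,l-1}$ and $x_{i,0}=0$.
Put $y_i=x_{i,m_i}$ and $u_i=\prod_{g\in G}gy_i$.
The ideal $I$ of $S$ generated by $(\sigma-1)E$ defines the fixed locus, and
$S/I=k[y_1,\ldots,y_s]$.
The blocks give $S$ a $\ZZ^s$-grading, which is preserved by $G$.

Let $S^\flat$ be the span of the monomials of degree less than $p$ in each
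$y_i$.
It is a graded $G$-submodule.
Since $u_i$ is monic of degree $p$ in $y_i$, we have
\begin{equation}\label{flat.eq}
S=k[u_1,\ldots,u_s]\otimes_kS^\flat.
\end{equation}
The first part of the next lemma goes back to Almkvist and Fossum \cite{AF}.

\begin{lemma}\label{free.lem}
Let $j\in\ZZ^s$.
\begin{enumerate}
\item[\bf 1] If $j\in p\ZZ^s$, then $I_j$ is a free $kG$-module.
\item[\bf 2] For any $i$ and $n$, the image of
$\tH^i(G,I_j)\rightarrow\tH^i(G,S)$ is contained in the image of
$\rho:\tH^i(G,W_nS)\rightarrow\tH^i(G,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}.
If $p$ does not divide $t$, then $G$ permutes a basis of $\Sym^tJ_p$ freely.
Consider the exact sequences
\[
0\rightarrow\Sym^{t-1}J_m\rightarrow\Sym^tJ_m\rightarrow\Sym^tJ_{m-1}
\rightarrow0.
\]
By descending induction on $m$, they show that $\Sym^tJ_m$ is free if $t$ is
congruent to one of $-1,\ldots,-(m-1)$ modulo $p$.
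If $p$ divides $t$, they then show that the kernel of
$\Sym^tJ_m\rightarrow\Sym^tJ_1=k$ is free.
Now $I_j$ is the kernel of a tensor product of such surjections, and hence is
free.

{\bf 2}.
The Witt vectors $(b_0,\ldots,b_{n-1})$ with $b_l\in I_{p^lj}$ form a $G$-stable
subgroup $M$ of $W_nS$.
The kernel of the surjection $\rho:M\rightarrow I_j$ has a filtration with
quotients $I_{p^lj}$ for $1\leq l<n$.
These have zero Tate cohomology by {\bf 1}.
So $\tH^i(G,M)\cong\tH^i(G,I_j)$.
\end{proof}

\begin{lemma}\label{odd-class.lem}
Assume that $h$ is even and that some $m_i$ is neither $1$ nor $p$.
Then there is some $j$ such that $S_j\subset S^\flat$ and
$\tH^{-1}(G,I_j)\rightarrow\tH^{-1}(G,S_j)$ is nonzero.
\end{lemma}

\begin{proof}
Note that $p$ is odd, and that $h=\sum_i(m_i-1)$.

If there are two blocks whose sizes satisfy $2\leq m'\leq m<p$, choose $j$ with
$S_j=J_m\otimes J_{m'}$.
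Let $\pi$ be the invariant linear form on $S_j$ which corresponds to a
$G$-linear surjection $J_m\rightarrow J_{m'}^*$.

Otherwise, exactly one block has a size $m$ with $2\leq m<p$, and $m$ is odd.
Put $m'=m$, and choose $j$ with $S_j=\Sym^2J_m$.
As $J_m\cong\Sym^{m-1}J_2$, the symplectic form of $J_2$ induces a
nondegenerate invariant symmetric form $\pi$ on $J_m$.
Again $\pi$ is a linear form on $S_j$ which corresponds to a surjection
$J_m\rightarrow J_{m'}^*$.
In both cases $S_j\subset S^\flat$.

Let $\varepsilon:S_j\rightarrow S_j/I_j=k$ be the projection.
The corresponding map $J_m\rightarrow J_{m'}^*$ has its image in the socle, and
so in $(\sigma-1)J_{m'}^*$, because $m'\geq2$.
An element of $N_G(S_j^*)$ corresponds to a map which factors through a free
$kG$-module.
Since $m<p$, the image of such a map also lies in $(\sigma-1)J_{m'}^*$.
Hence $\pi\notin k\varepsilon+N_G(S_j^*)$.
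So there is some $z\in S_j$ with $\varepsilon(z)=0$, $N_Gz=0$ and
$\pi(z)\neq0$.
Then $z\in I_j$, and $z\notin(\sigma-1)S_j$, as $\pi$ is invariant.
\end{proof}

\begin{theorem}\label{cyclic.thm}
Let $G=\langle\sigma\rangle$ have order $p$.
Then $A$ is quasi-$F$-regular if and only if $\sigma$ acts on some basis of $E$
by an even permutation.
\end{theorem}

\begin{proof}
The sufficiency is contained in Theorem~\ref{perm.thm}.
Assume that there is no such basis.
Then either $h$ is odd, or the hypothesis of Lemma~\ref{odd-class.lem} holds.
Fix $n$.

There is a nonzero class in $\tH^{h-1}(G,S^\flat)$ whose image in
$\tH^{h-1}(G,S)$ lifts to $\tH^{h-1}(G,W_nS)$.
Indeed, the Tate cohomology of $G$ has period two.
If $h$ is odd, we take the class of $1$.
If $h$ is even, we use Lemma~\ref{odd-class.lem} and Lemma~\ref{free.lem},
{\bf 2}.

Put $M_n:=H^s_{(u_1,\ldots,u_s)}(W_nS)$.
Consider the $G$-equivariant maps $W_nS\rightarrow M_n$ which send $x$ to the
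class of $x/[u_1\cdots u_s]$.
They commute with $\rho$.
By (\ref{flat.eq}), the restriction $S^\flat\rightarrow M_1$ is a split
injection of $G$-modules.
Therefore
\begin{equation}\label{nonzero.eq}
\rho:\tH^{h-1}(G,M_n)\rightarrow\tH^{h-1}(G,M_1)\quad\text{is nonzero.}
\end{equation}

Let $t_1,\ldots,t_h$ be the elements $\prod_{g\in G}gx_{i,l}$ with $l<m_i$.
They generate $I$ up to radical, and together with the $u_i$ they form a
homogeneous system of parameters of $S$.
As $W_nS$ is a successive extension of the Cohen--Macaulay modules $F^i_*S$,
the \v Cech complex of $M_n$ on $[t_1],\ldots,[t_h]$ gives an exact sequence
\[
0\rightarrow M_n\rightarrow C^1\rightarrow\cdots\rightarrow C^h\rightarrow H_n
\rightarrow0.
\]
The group $G$ acts freely on each $\Spec S[1/t_l]$.
So the $C^i$ have zero Tate cohomology by (\ref{trivial.par}).
We get isomorphisms $\tH^{-1}(G,H_n)\cong\tH^{h-1}(G,M_n)$ which commute with
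$\rho$.
By (\ref{nonzero.eq}), Theorem~\ref{main.thm}, {\bf 2} fails for every $n$.
\end{proof}

\begin{corollary}\label{sylow.cor}
Let $G\subset\SL(E)$ be a finite group containing no pseudo-reflection.
If $A$ is quasi-$F$-regular, then each element of order $p$ of $G$ acts on some
basis of $E$ by an even permutation.
The converse holds if $p^2$ does not divide $|G|$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main.thm}, {\bf 4} and {\bf 5} with
Theorem~\ref{cyclic.thm}.
\end{proof}

\section{Quasi-$F$-regular rings which are not Cohen--Macaulay}
\label{example.sec}

\para\label{torus.par}
Let $p$ be any prime, $G=\langle\sigma\rangle$ a group of order $p$, and
$\zeta\in\mathbb C$ a primitive $p$th root of unity.
Let $r\geq1$, and assume that $d:=r(p-1)\geq3$.
Let $\sigma$ act on the lattice $L=\ZZ[\zeta]^{\oplus r}$ by multiplication by
$\zeta$.
A basis of $L$ identifies the group algebra $k[L]$ with
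$k[x_1^{\pm1},\ldots,x_d^{\pm1}]$.
Let $B$ be its localization at $(x_1-1,\ldots,x_d-1)$, and $A=B^G$.

The fixed closed points of the torus $\Spec k[L]$ are the homomorphisms
$L/(1-\zeta)L\rightarrow k^\times$.
As $L/(1-\zeta)L$ is killed by $p$, the identity is the only one.
Thus $G$ acts freely on the punctured spectrum of $B$.
The form
\[
\eta=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_d}{x_d}
\]
is defined over $\ZZ$, and $\sigma$ multiplies it by the determinant of $\sigma$
on $L$.
This determinant is $1$ if $p$ is odd, and $(-1)^r$ if $p=2$.
In particular, the assumptions of (\ref{setting.par}) hold over $k$.

The assertion on the depth in the next lemma is a case of Fogarty's theorem
\cite{Fogarty}.

\begin{lemma}\label{depth.lem}
$A$ is an $F$-pure quasi-Gorenstein isolated singularity of depth two.
\end{lemma}

\begin{proof}
The punctured spectrum of $B$ is a $G$-torsor over the punctured spectrum $U$
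of $A$.
So $U$ is regular, and the Hochschild--Serre spectral sequence gives an
injection $H^1(G,B)\rightarrow H^1(U,\mathcal O_U)=H^2(A)$.
The homomorphism $G\rightarrow B$ with $\sigma\mapsto1$ is not a coboundary,
because $\sigma b-b$ is never a unit.
So $H^2(A)\neq0$, and the normal ring $A$ has depth two.

The Frobenius splitting of $k[L]$ which kills the monomials outside $pL$
commutes with $G$, and induces a splitting of $A$.
By (\ref{lambda.par}), $A$ is quasi-Gorenstein.
\end{proof}

\begin{theorem}\label{example.thm}
Let $p$, $r$, $d=r(p-1)$ and $A$ be as in {\rm(\ref{torus.par})}, and assume
that $d$ is even.
\begin{enumerate}
\item[\bf 1] $A$ is $2$-quasi-$F$-regular, of dimension $d\geq4$ and depth $2$.
In particular, it is not Cohen--Macaulay.
\item[\bf 2] For $(p,r)=(2,4)$, $(3,2)$ and $(5,1)$, the ring $A$ has dimension
four.
No $\QQ$-Gorenstein example of smaller dimension exists, in any characteristic.
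\item[\bf 3] Let $E=(kG)^{\oplus r}$, and let $A'$ be the localization of
$(\Sym E)^G$ at the irrelevant ideal.
Then $A'$ is a $2$-quasi-$F$-regular factorial domain which is not
Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1}.
We apply Lemma~\ref{lift.lem} with $n=2$.
Let $\tilde B$ be the localization of $W_2(k)[L]$ at
$(p,x_1-1,\ldots,x_d-1)$, and let $\Theta$ be the form $\eta$ over $W_2(k)$.
Since $d$ is even, $\sigma$ has determinant $1$ on $L$, and $\Theta$ is
invariant.

Put $t_i=x_i-1$, so that $dx_i/x_i=(1-t_i+t_i^2-\cdots)\,dt_i$.
The monomials $t^{-a}=t_1^{-a_1}\cdots t_d^{-a_d}$ with all $a_i\geq1$ form a
basis of $H_1$.
In $k$ we have
\[
\Res(t^{-pa}\eta)=\prod_i(-1)^{pa_i-1}
=\Bigl(\prod_i(-1)^{a_i-1}\Bigr)^p=\lambda(t^{-a})^p.
\]
Both sides of (\ref{cartier.eq}) are additive and $p$-linear in $\xi$, so
(\ref{cartier.eq}) holds.
As $p^2$ does not divide $|G|$, the ring $A$ is $2$-quasi-$F$-regular.
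Its depth is given by Lemma~\ref{depth.lem}.

{\bf 2} follows from {\bf 1} and Theorem~\ref{three.thm}.

{\bf 3}.
The element $\sigma$ acts on a basis of $E$ as a product of $r$ cycles of length
$p$.
This permutation is even, and $\sigma-1$ has rank $d\geq 4$.
So $A'$ is $2$-quasi-$F$-regular by Theorem~\ref{perm.thm}.
The ring $(\Sym E)^G$ is factorial, since $G$ has no nontrivial homomorphism to
$k^\times$.
By Ellingsrud and Skjelbred \cite{ES}, its depth is
$\min\{\dim E,\dim E^G+2\}=r+2$, while its dimension is $r+d$.
\end{proof}

\begin{example}
The parity of $d$ matters.
For $p=2$ and $r=3$, the ring $A$ is Totaro's terminal threefold singularity
\cite{Totaro}.
It is $F$-pure and quasi-Gorenstein, but it is not quasi-$F$-regular, by
Lemma~\ref{depth.lem} and Theorem~\ref{three.thm}.
\end{example}

\end{document}
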